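\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{Zero-one law for one dimensional excited random walks:\\ removing ellipticity, and the exact threshold for long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every stationary ergodic cookie environment on $\Z$, directional transience of the nearest neighbor excited random walk obeys a zero-one law. No ellipticity is needed, which answers a question of Amir, Berger and Orenshtein. In elliptic environments the law extends to bounded jumps and to strips. In uniformly elliptic environments we determine the decay of the jump tails that it requires. For example, the bound $\exp(-n/(\log^*n)^\alpha)$ suffices if and only if $\alpha\le1$. We also prove a law of large numbers under any summable bound on the tails.
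\end{abstract}

\section{Introduction}\label{sec:intro}

An excited random walk, or cookie walk, chooses each step according to its present position and the number of times it has been there. The model goes back to Benjamini and Wilson \cite{BW} and to Zerner \cite{Z05}, and is surveyed in \cite{KZ13}. We allow arbitrary jumps, as in \cite{DP}.

A \emph{cookie environment} is a family $\omega=(\omega_{x,i})_{x\in\Z,\,i\in\N}$ of probability measures on $\Z$, where $\N=\{1,2,\dots\}$. Under the quenched law $P_\omega$ the walk starts at $X_0=0$ and moves according to
\[
P_\omega(X_{t+1}=X_t+z\mid X_0,\dots,X_t)=\omega_{X_t,\,\#\{s\le t:\,X_s=X_t\}}(z).
\]
The environment has a law $\mu$, which throughout the paper is stationary and ergodic under the shift $\theta$ of $\Z$. The annealed law is $\PP=\int P_\omega\,d\mu(\omega)$. We write $A^+=\{X_t\to+\infty\}$ and $A^-=\{X_t\to-\infty\}$.

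We call $\mu$ \emph{nearest neighbor} if a.s.\ all cookies are supported on $\{-1,0,1\}$. Let $G_\omega$ be the directed graph on $\Z$ which has an edge from $x$ to $y$ when $\omega_{x,i}(y-x)>0$ for all $i$. We call $\mu$ \emph{elliptic} if $G_\omega$ is a.s.\ strongly connected. For jumps $\pm1$ this is the usual notion. We call $\mu$ \emph{uniformly elliptic} if there is $\kappa>0$ such that a.s.\ $\omega_{x,i}(1),\omega_{x,i}(-1)\ge\kappa$ for all $x$ and $i$. The size of the jumps is measured by
\[
f_\mu(n)=\operatorname*{ess\,sup}_\omega\ \sup_{i}\ \omega_{0,i}(\{z:|z|\ge n\}).
\]

Kosygina and Zerner \cite[Problem 3.5]{KZ13} asked when $\PP(A^+)\in\{0,1\}$. Amir, Berger and Orenshtein \cite{ABO} proved that this holds for elliptic $\mu$ with jumps $\pm1$, and left the following question \cite[Problem 3.2]{ABO}.

\begin{prob}\label{prob:ABO}
Do the zero-one laws for $A^+$ and for $A^+\cup A^-$ hold under a hypothesis weaker than ellipticity?
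\end{prob}

We show that the hypothesis can be dropped altogether. Ellipticity becomes relevant only for longer jumps, and we find how long the jumps may be under each of its two forms. Define the tower sequence by $T_0=1$ and $T_{k+1}=2^{T_k}$.

\begin{thm}\label{thm:main}
Let $\mu$ be stationary and ergodic. Then $\PP(A^+)\in\{0,1\}$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\mu$ is nearest neighbor.
\item[(b)] $\mu$ is elliptic, and its jumps are bounded or, more generally, satisfy
\begin{equation}\label{eq:cross}
\sum_{x\ge1}\min\Big\{1,\ \sum_{i\ge1}\omega_{-x,i}([x,\infty))\Big\}<\infty\qquad\mu\text{-a.s.}
\end{equation}
\item[(c)] $\mu$ is uniformly elliptic and $f_\mu(n)\le C_0e^{-n\delta(n)}$ for all $n\ge1$, where $C_0<\infty$ and $\delta:\N\to(0,\infty)$ is a nonincreasing function with
\begin{equation}\label{eq:tower}
\sum_{k}\delta(T_k)=\infty .
\end{equation}
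\end{enumerate}
\end{thm}

Part (a) and its reflection settle Problem \ref{prob:ABO}. Each of the three parts is sharp, already for random walks in random environment, that is, when $\omega_{x,i}$ does not depend on $i$.

\begin{thm}\label{thm:sharp}
For each of the following requirements there is a stationary ergodic $\mu$ which meets it, whose cookies do not depend on $i$, and for which $\PP(A^+)>0$ and $\PP(A^-)>0$.
\begin{enumerate}
\item[(a)] All jumps have length $2$.
\item[(b)] $\mu$ is elliptic and $f_\mu(n)\le f(n)$ for $n\ge2$, where $f$ is any prescribed strictly positive function.
\item[(c)] $\mu$ is uniformly elliptic and $f_\mu(n)\le e^{-n\delta(n)}$ for $n\ge2$, where $\delta:\N\to(0,\infty)$ is any prescribed nonincreasing function for which \eqref{eq:tower} fails.
\end{enumerate}
\end{thm}

Thus \eqref{eq:tower} is necessary and sufficient. Exponential tails satisfy it, but the threshold lies slightly beyond them. With $\log^*n=\min\{k\ge1:T_k\ge n\}$, the tail bound $\exp(-n/(\log^*n)^\alpha)$, $\alpha\ge0$, forces the zero-one law in uniformly elliptic environments exactly when $\alpha\le1$.

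\subsection{Law of Large Numbers}

The velocity exists under much weaker assumptions than those needed for the zero-one law.

\begin{thm}\label{thm:LLN}
Let $\mu$ be stationary and ergodic, with $\sum_nf_\mu(n)<\infty$. Then $X_t/t$ converges $\PP$-a.s.\ to a finite limit $v$. If $\mu$ is elliptic or nearest neighbor, then $v$ is deterministic. In the nearest neighbor case
\[
|v|=\frac1{\E\,\#\{t\ge0:X_t=0\}} .
\]
\end{thm}

Sums of i.i.d.\ symmetric steps with infinite mean show that summability cannot be relaxed. The example given for Theorem \ref{thm:sharp}(a) has a random velocity.

\begin{rem}
Our results apply to strips. Map $\Z\times\{0,\dots,W-1\}$ to $\Z$ by $(n,j)\mapsto Wn+j$, and then shift by an independent uniform element of $\{0,\dots,W-1\}$. A stationary ergodic elliptic environment on the strip becomes one on $\Z$ with bounded jumps. So on strips, too, the zero-one law holds and the walk has a deterministic velocity.
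\end{rem}

\subsection{Previous work}

For jumps $\pm1$, the zero-one law follows from the transience criteria of Zerner \cite{Z05} when all cookies have nonnegative drift, and from those of Kosygina and Zerner \cite{KZ08} for weakly elliptic i.i.d.\ stacks of bounded height. In elliptic ergodic environments the law for $A^+\cup A^-$ is due to Kosygina and Zerner \cite{KZ13}, and the law for $A^+$ is the main theorem of \cite{ABO}. Amir and Orenshtein \cite{AO} extended the latter to successive walkers in one environment. Nearest neighbor laws of large numbers appear in \cite{Z05,KZ13,ABO,AO}, and \cite{AO} states one without ellipticity. The main contribution of Theorem \ref{thm:LLN} is therefore to longer jumps and to strips.

Zerner \cite{Z06} treated i.i.d.\ stacks of nonnegative drift on strips. Davis and Peterson \cite{DP} considered boundedly many cookies per site, with nonnegative drift and a finite averaged first moment, on top of a centered walk with bounded jumps. They used independence of the stacks only to obtain a zero-one law, and conjectured that their transience criterion extends to ergodic environments, possibly under more ellipticity. Their assumptions imply \eqref{eq:cross}, so Theorem \ref{thm:main}(b) supplies this zero-one law in the elliptic case.

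For random walks in random environment, transience was analyzed by Key \cite{Key} for bounded jumps and by Bolthausen and Goldsheid \cite{BG} on strips. The closest predecessor of Theorem \ref{thm:main}(c) is Andjel's zero-one law \cite{And} for such walks with exponential tails. Comets and Popov \cite{CP} proved a law of large numbers for polynomial tails under a strong transience hypothesis. In $\Z^2$, Zerner and Merkl \cite{ZM} proved the zero-one law for i.i.d.\ environments and disproved it for ergodic ones. A proof for i.i.d.\ elliptic environments in higher dimensions is given in the recent preprint \cite{OAI}, which we do not use.

Our main tool is cycle popping, due to Wilson \cite{Wil}; see also Diaconis and Fulton \cite{DF}, and \cite{BLPS} for infinite graphs. The abelian property behind it was applied to excited walks in \cite{AO}. Lemma \ref{lem:lines} is a standard mass transport argument. Versions of it, and of the invariant measure in Lemma \ref{lem:ballistic}, are in Chaika and Krishnan \cite{CK}. Our local modifications are in the spirit of Burton and Keane \cite{BK}, and the idea of building a counterexample from two opposed families of coalescing paths comes from \cite{ZM}.

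\subsection{Structure of the paper}

In Section \ref{sec:prelim} we attach to the walks from all starting points a single stationary family of coalescing paths, called orbits. Two walks whose orbits meet escape in the same way, so the zero-one law reduces to coalescence. Section \ref{sec:short} proves parts (a) and (b) of Theorem \ref{thm:main}, and Section \ref{sec:long} proves part (c). Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples} and Theorem \ref{thm:LLN} in Section \ref{sec:LLN}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arrow environments}

An \emph{arrow environment} is a map $a:\Z\times\N\to\Z$. The $i$-th arrow at $x$ points to $x+a(x,i)$. For every starting point, $a$ determines a walk, which follows the $i$-th arrow at a site on its $i$-th visit there.

Under $P_\omega$ we let the $a(x,i)$ be independent with laws $\omega_{x,i}$. The walk from $0$ is then the excited random walk. Under $\PP$ the arrow environment is stationary and ergodic, since it is a factor of the product of $\mu$ with a Bernoulli shift (compare \cite[Lemma 2.1]{ABO}). In the next two subsections $a$ is fixed and arbitrary.

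\subsection{Cycle popping and the final map}

For a finitely supported $u:\Z\to\{0,1,\dots\}$ let $\tau_u(x)=x+a(x,u(x)+1)$. This is the map shown by the top arrows after $u(x)$ arrows have been removed at each $x$. A \emph{cycle} of $u$ is a finite nonempty set $C$, possibly a single site, which $\tau_u$ permutes cyclically. To \emph{pop} $C$ is to replace $u$ by $u+\one_C$. Write $u\preceq w$ if $w$ is obtained from $u$ by finitely many pops, and call $u$ \emph{legal} if $0\preceq u$. The following lemma is essentially Wilson's.

\begin{lem}\label{lem:pop}
Let $u$ and $w$ be legal.
\begin{enumerate}
\item[(i)] $u\preceq u\vee w$. In particular the pointwise maximum $u\vee w$ is legal.
\item[(ii)] If $u(x)<w(x)$, then $u(\tau_u(x))<w(\tau_u(x))$.
\item[(iii)] $u(y)=\#\{(x,i):i\le u(x),\ x+a(x,i)=y\}$ for every $y$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that if $g\preceq g'$ and $C$ is a cycle of $g$, then $g+\one_C\preceq g'\vee(g+\one_C)$. Let $C_1,\dots,C_m$ be the cycles popped on the way from $g$ to $g'$. If none of them meets $C$, they can also be popped from $g+\one_C$, and the result is $g'+\one_C=g'\vee(g+\one_C)$. Otherwise the first $C_j$ that meets $C$ equals $C$, because two cycles of one map are equal or disjoint. The remaining cycles can then be popped in order from $g+\one_C$, and the result is $g'$. This proves the claim.

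Let $0=g_0,\dots,g_n=u$ be a sequence of single pops. Starting from $0\preceq w$, the claim gives $g_k\preceq g_k\vee w$ for every $k$ by induction, which proves (i). For (ii), on the way from $u$ to $u\vee w$ some popped cycle contains $x$, and the first such cycle contains $\tau_u(x)$. For (iii), popping $C$ adds $\one_C(y)$ to both sides.
\end{proof}

Let $N(x)=\sup\{u(x):u\text{ legal}\}$. If $N(x)<\infty$, we call the arrow number $N(x)+1$ at $x$ its \emph{final arrow}, and define the \emph{final map} by
\[
\Phi(x)=x+a(x,N(x)+1).
\]
If $N(x)=\infty$, then $\Phi(x)$ is undefined. Both $N$ and $\Phi$ are measurable in $a$ and commute with translations. By Lemma \ref{lem:pop}(ii), for legal $u$,
\begin{equation}\label{eq:prop}
u(x)<N(x)\quad\Longrightarrow\quad u(\tau_u(x))<N(\tau_u(x)).
\end{equation}

By Lemma \ref{lem:pop}(i), on any finite set where $N$ is finite some legal function agrees with $N$. Hence $\Phi$ has no cycles, since such a cycle could be popped. The \emph{orbit} $O(x)=(x,\Phi(x),\Phi^2(x),\dots)$ is therefore a self-avoiding path, which is infinite or ends at a site where $N=\infty$. We also regard it as a set.

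\subsection{The walk and its orbit}

Consider the walk $X$ from a site $x$. Let $\ell_t(y)=\#\{s<t:X_s=y\}$, let $\eta_t$ be the chronological loop erasure of $X_0,\dots,X_t$, and let $u_t(y)$ be the number of erased loops that contain $y$. Then $u_t$ is legal, $\eta_t$ follows $\tau_{u_t}$ from $x$ to $X_t$, and
\begin{equation}\label{eq:ell}
\ell_t=u_t+\one_{\eta_t\setminus\{X_t\}} .
\end{equation}
Indeed, if this holds at time $t$, then $X_{t+1}=\tau_{u_t}(X_t)$, and this step either extends $\eta_t$ or closes a cycle of $u_t$, which is popped. In particular the total local time satisfies $\ell_\infty\le N+1$.

\begin{lem}\label{lem:orbit}
Let $\gamma_j=\Phi^j(x)$ be a site of $O(x)$. The walk from $x$ visits $\gamma_j$ exactly $N(\gamma_j)+1$ times. If $N(\gamma_j)<\infty$ and $\sigma_j$ is the time of the last visit, then $\eta_{\sigma_j}=(\gamma_0,\dots,\gamma_j)$, the path $\eta_t$ begins with $\gamma_0,\dots,\gamma_{j+1}$ for all $t>\sigma_j$, and $u_{\sigma_j}$ is the least legal function that equals $N$ on $\{\gamma_0,\dots,\gamma_j\}$.
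\end{lem}

\begin{proof}
We use induction on $j$. Put $s=0$ if $j=0$ and $s=\sigma_{j-1}+1$ otherwise. Then $\eta_s=(\gamma_0,\dots,\gamma_j)$, the sites $\gamma_0,\dots,\gamma_{j-1}$ are never visited again, and $u_s$ is the least legal function that equals $N$ on these sites. So $\eta_t$ begins with $\gamma_0,\dots,\gamma_j$ for all $t\ge s$.

Let $w\ge u_s$ be legal, and let $\sigma$ be the first time $t\ge s$ with $u_t(\gamma_j)=w(\gamma_j)$. Suppose that $s\le t<\sigma$ and $u_t\le w$. By Lemma \ref{lem:pop}(ii), the strict inequality $u_t<w$ passes from $\gamma_j$ along the rest of $\eta_t$, and around the cycle closed by the next step if there is one. Hence $u_{t+1}\le w$. Moreover the part of $\eta_t$ from $\gamma_j$ on lies in the support of $w$, so $t\le j+2\sum_yw(y)$ by \eqref{eq:ell}. It follows that $\sigma<\infty$ and $u_\sigma\le w$. Also $X_\sigma=\gamma_j$, since after time $s$ a loop containing $\gamma_j$ can only be closed at $\gamma_j$.

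If $N(\gamma_j)=\infty$, then $w(\gamma_j)$ can be arbitrarily large, so $\gamma_j$ is visited infinitely often. Otherwise let $w$ be any legal function that equals $N$ on $\{\gamma_0,\dots,\gamma_j\}$. Then $w\ge u_s$, and $\sigma$ does not depend on $w$. Thus $u_\sigma$ is the least such function. By \eqref{eq:ell} the visit at time $\sigma$ is visit number $N(\gamma_j)+1$. It is therefore the last one, and the next step goes to $\gamma_{j+1}$ and closes no loop.
\end{proof}

Taking $j=0$, we see that for every $y$ with $N(y)<\infty$ there is a least legal function $p_y$ with $p_y(y)=N(y)$. Lemmas \ref{lem:pop}(i) and \ref{lem:orbit} now give
\begin{equation}\label{eq:finiteLT}
\ell_{\sigma_j+1}=\one_{\{\gamma_0,\dots,\gamma_j\}}+\max_{i\le j}p_{\gamma_i},
\end{equation}
and hence, when $O(x)$ is infinite,
\begin{equation}\label{eq:LT}
\ell_\infty=\one_{O(x)}+\sup_{y\in O(x)}p_y .
\end{equation}
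Call $x$ \emph{right transient} if the walk from $x$ tends to $+\infty$.

\begin{cor}\label{cor:meet}
If $x$ is right transient, then $O(x)$ is infinite and tends to $+\infty$, and every $y$ whose orbit meets $O(x)$ is right transient.
\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{lem:orbit}. If $O(y)$ meets $O(x)$, the two orbits differ in finitely many sites. By \eqref{eq:LT}, the local time of the walk from $y$ is then at most that of the walk from $x$ plus a function with finite sum. A walk tends to $+\infty$ if and only if $\sum_{z\le m}\ell_\infty(z)<\infty$ for every $m$.
\end{proof}

\subsection{Changing final arrows}

\begin{lem}\label{lem:change}
Let $a'$ be obtained from $a$ by changing finitely many final arrows, and let $\Phi'$ be obtained from $\Phi$ by the same changes. If $\Phi'$ has no cycles, then $a'$ has the same function $N$ as $a$, and $\Phi'$ is its final map.
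\end{lem}

\begin{proof}
It suffices to show that every $u$ which is legal for $a$ has the same cycles in $a$ and in $a'$. The map $\tau_u$ is unchanged on the set $\{u<N\}$, which contains all cycles of $u$ in $a$. If a cycle of $u$ in $a'$ meets this set, then by \eqref{eq:prop} it is contained in it, and so it is a cycle in $a$. If it does not meet the set, it is a cycle of $\Phi'$, which is excluded.
\end{proof}

The probabilistic cost of a change is controlled as follows. Fix a finite set $I\subset\Z$, and integers $n(z)\ge0$ and $b(z)$ for $z\in I$. Let $\psi(a)$ be the environment obtained by setting $a(z,n(z)+1)$ equal to $b(z)$ for all $z\in I$. Under $P_\omega$, the environment $\psi(a)$ is independent of the event $\{a=\psi(a)\}$. So for every measurable set $E$,
\begin{equation}\label{eq:energy}
P_\omega(a\in E)\ \ge\ P_\omega(\psi(a)\in E)\prod_{z\in I}\omega_{z,n(z)+1}(b(z)).
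\end{equation}

\section{The 0-1 law for short jumps}\label{sec:short}

\subsection{Nearest neighbor environments}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $0$ is right transient, its orbit tends to $+\infty$ and so passes through $1$. By Corollary \ref{cor:meet}, the site $1$ is right transient. Thus $A^+\subset\theta^{-1}A^+$. The two events have the same probability, so $A^+$ is invariant up to a null set, and ergodicity applies.
\end{proof}

The proof uses only that no jump exceeds $+1$, so jumps to the left could be arbitrary. For nearest neighbor walks we obtain a complete classification.

\begin{cor}\label{cor:four}
If $\mu$ is nearest neighbor, then one of the following four events has probability one: $A^+$; $A^-$; every site is visited infinitely often; the range is finite.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(a) and reflection we may assume that $\PP(A^+)=\PP(A^-)=0$. Then a.s.\ some site $y$ is visited infinitely often. If a.s.\ all sites carry infinitely many arrows $1$ and infinitely many arrows $-1$, it follows that all sites are visited infinitely often.

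Otherwise we may assume, by ergodicity and symmetry, that the set of sites with finitely many arrows $-1$ is a.s.\ unbounded in both directions. An infinite range would force infinitely many steps from $z$ to $z-1$, either for all $z>y$ or for all $z\le y$. So the range is finite.
\end{proof}

\subsection{Elliptic environments}

Call an orbit $O$ \emph{dense} if $\limsup_n\#(O\cap[-n,n])/n>0$. Part (b) rests on the following statement, which needs no assumption on the jumps.

\begin{prop}\label{prop:dense}
If $\mu$ is elliptic, then a.s.\ every dense orbit meets all other orbits.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By \eqref{eq:cross} and the Borel--Cantelli lemma, a.s.\ only finitely many negative sites carry an arrow pointing into $[0,\infty)$. Call $y$ good if no site $z<y-R$ carries an arrow pointing into $[y,\infty)$. If the constant $R$ is large, then $0$ is good with positive probability, and so the good sites a.s.\ have positive density in $\N$.

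On $A^+$ the orbit of $0$ tends to $+\infty$, so it visits $[y-R,y)$ for every good $y>0$. Hence it is dense. By Proposition \ref{prop:dense} and Corollary \ref{cor:meet}, $A^+$ agrees up to a null set with the invariant event that all sites are right transient.
\end{proof}

To prove the proposition we first describe the dense orbits, without using ellipticity. A \emph{line} is a sequence $\Gamma=(\gamma_j)_{j\in\Z}$ with $\Phi(\gamma_j)=\gamma_{j+1}$ for all $j$, considered up to a shift of the index. Let $S_n$ be the image of $\Phi^n$. These sets decrease, and we put $S=\bigcap_nS_n$.

\begin{lem}\label{lem:lines}
Almost surely $\Phi$ is defined on $S$ and maps $S$ bijectively onto itself, so that $S$ is the disjoint union of all lines. Almost surely every dense orbit meets a line.
\end{lem}

\begin{proof}
By stationarity, $\E\,\#\Phi^{-1}(0)=\sum_x\PP(\Phi(0)=-x)\le1$. So a.s.\ every site has finitely many preimages, and hence every site of $S$ has a preimage in $S$. The same computation gives
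\[
\PP(0\in S)\le\E\,\#\{x\in S:\Phi(x)=0\}=\PP(0\in S,\ N(0)<\infty).
\]
Equality must hold, and the first assertion follows.

An orbit that misses $S$ has all but at most $n$ of its sites in $S_n\setminus S$. By the ergodic theorem this set has density $\PP(0\in S_n\setminus S)$, which tends to $0$ as $n\to\infty$. So the orbit is not dense.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dense}]
Let $\mathcal N$ be a $\PP$-null Borel set of arrow environments outside which the conclusions of Lemma \ref{lem:lines} hold. Fix $\omega$ such that $G_\omega$ is strongly connected and $P_\omega(\mathcal N)=0$.

Suppose that the proposition fails for some $a\notin\mathcal N$. Then there is a line $\Gamma=(\gamma_j)$ whose forward half is dense, such that the set $U$ of sites whose orbits meet $\Gamma$ is not all of $\Z$. Let $z_0,\dots,z_m$ be a shortest path in $G_\omega$ from $\Gamma$ to $\Z\setminus U$. Its only site on $\Gamma$ is $z_0$, say $z_0=\gamma_0$, and its only site outside $U$ is $z_m$. For each $i<m$ make the final arrow at $z_i$ point to $z_{i+1}$. Call the resulting environment $a'$ and the resulting map $\Phi'$.

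The orbit of $z_m$ stays outside $U$ and is not affected. A cycle of $\Phi'$ would have to contain a changed site, and hence $z_m$. So there is none, and by Lemma \ref{lem:change} the final map of $a'$ is $\Phi'$.

The orbit $(\gamma_1,\gamma_2,\dots)$ is unchanged and dense. We claim that it meets no line of $\Phi'$. Otherwise an infinite backward path of $\Phi'$ ends at some $\gamma_j$ with $j\ge1$. This path contains no $z_i$, because the $\Phi'$-orbit of $z_i$ avoids $\gamma_j$. So it is an infinite backward path of $\Phi$, and it lies in $S$. As $\Phi$ is injective on $S$, the path is $(\dots,\gamma_{j-1},\gamma_j)$. But that path contains $z_0$, a contradiction. Hence $a'\in\mathcal N$.

Now $a'=\psi(a)$ for one of countably many maps $\psi$ as in \eqref{eq:energy} whose new arrows are edges of $G_\omega$. For each of these maps, \eqref{eq:energy} gives $P_\omega(\psi(a)\in\mathcal N)=0$. So the proposition fails with $P_\omega$-probability zero.
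\end{proof}

\section{The 0-1 law for long jumps}\label{sec:long}

In this section we assume the hypotheses of Theorem \ref{thm:main}(c), and that $\PP(A^+)>0$. Replacing $\delta$ by $\min\{\delta,1\}$, we may assume that $\delta\le1$. Lemma \ref{lem:pop}(iii) implies
\begin{equation}\label{eq:neighbor}
N(x\pm1)\ge\#\{i\le N(x):a(x,i)=\pm1\}.
\end{equation}
Almost surely every site carries infinitely many arrows of both these kinds, so $N$ is finite everywhere or infinite everywhere. It is finite at $0$ on $A^+$. By ergodicity it is a.s.\ finite everywhere, and all orbits are infinite.

We shall find scales at which the orbit of $0$ must pass close to the orbit of a right transient site many times, and show that disjoint orbits rarely do so. At scale $k$ we write
\[
r=T_k,\qquad D=T_{k+2}=2^{2^r}.
\]
Call a site $y$ \emph{shadowed} at scale $k$ if there is $x$ with $r<|x-y|\le3D$ and $|\Phi(x)-x|\ge|x-y|$. Let $q_k$ be the probability that $0$ is shadowed at scale $k$. Condition \eqref{eq:tower} enters only through the next statement.

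\begin{prop}\label{prop:scales}
$\liminf_{k\to\infty}q_k=0$.
\end{prop}

If $O(x)$ and $O(y)$ are disjoint, an \emph{$m$-bridge} between them is a pair $(z,z')\in O(y)\times O(x)$ such that $|z-z'|\le m$ and no site of either orbit lies strictly between $z$ and $z'$. Let $B_m(x,y)$ be the number of $m$-bridges, with $B_m(x,y)=0$ if the orbits meet.

\begin{lem}\label{lem:bridges}
$\E B_m(x,y)\le2m\kappa^{-m}$ for all $x,y\in\Z$ and $m\ge1$.
\end{lem}

We deduce the theorem from these two statements and prove them afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Call $x$ a \emph{source} if it is right transient and $O(x)\subset[x,\infty)$. On $A^+$ the minimum of $O(0)$ is a source, by Corollary \ref{cor:meet}. So $0$ is a source with positive probability. Given $\epsilon>0$, by ergodicity there is $K$ such that $K$ consecutive sites contain a source with probability at least $1-\epsilon$.

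Take $k$ with $D\ge K$. Suppose that some $x\in(-D-K,-D]$ is a source, and that fewer than $D/2$ sites of $(-D,D)$ are shadowed. By Markov's inequality this has probability at least $1-\epsilon-4q_k$.

For every $y\in(-D,D)$, the orbit of $x$ steps from some $z<y$ to $\Phi(z)\ge y$, and $y-z\le3D$ because $z\ge x$. If $y$ is not shadowed, then $y-z\le r$. Next consider the orbit of $0$ until it first leaves $(-D,D)$. It passes over or through every site of $(0,D)$, or every site of $(-D,0)$, by steps that start in $(-D,D)$. The same reasoning applies to these sites. Hence at least $D/2$ sites $y$ are within distance $r$ of both $O(x)$ and $O(0)$.

If $A^+$ fails, the two orbits are disjoint by Corollary \ref{cor:meet}. Each of the intervals $[y-r,y+r]$ then contains a $2r$-bridge, and a given bridge lies in at most $2r+1\le3r$ of them. So $B_{2r}(x,0)\ge D/(6r)$. Lemma \ref{lem:bridges} and a union bound over the $K$ possible sites $x$ give
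\[
1-\PP(A^+)\le\epsilon+4q_k+\frac{24Kr^2\kappa^{-2r}}{D}.
\]
The last term tends to $0$ as $k\to\infty$. By Proposition \ref{prop:scales}, $\PP(A^+)\ge1-\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bridges}]
Let $M_{z'}$ be the event that $z'$ is the first site of $O(y)$ that belongs to $O(x)$. These events are disjoint for different $z'$.

Fix $z,z'$ with $1\le|z-z'|\le m$, and let $I$ consist of $z$ and the sites strictly between $z$ and $z'$. Suppose that $(z,z')$ is a bridge. Replace each final arrow in $I$ by a unit step towards $z'$. Since $I$ misses $O(x)$, that orbit is unchanged and no cycle is created. By Lemma \ref{lem:change}, the new environment has the same $N$, and the new orbit of $y$ follows the old one up to $z$ and then runs through $I$ to $z'$. So the new environment lies in $M_{z'}$. By \eqref{eq:energy}, for each $n\in\{0,1,\dots\}^I$,
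\[
\PP\big((z,z')\text{ is a bridge},\ N=n\text{ on }I\big)\le\kappa^{-m}\,\PP\big(M_{z'},\ N=n\text{ on }I\big).
\]
Sum over $n$, then over the $2m$ choices of $z$, and then over $z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scales}]
The idea is that a long final arrow lies deep in its stack, which forces $N$ to be large on a whole interval. Put
\[
\delta_k=\delta(T_{k+3}),\qquad H_k=\{y:T_k<N(y)\le T_{k+4}\},\qquad h_k=\PP(0\in H_k).
\]
Then $\sum_kh_k\le4$, while $\sum_k\delta_k=\infty$. So there is an infinite set of $k$ along which
\[
(h_k+k^{-2})/\delta_k\to0 .
\]
From now on $k$ is a large element of this set. In particular $\delta_k\ge k^{-2}$. Let $\beta=2/\kappa$ and $c=1/(4\log\beta)<1$. The probability of each of the following four events tends to $0$ along the set.

\begin{itemize}
\item[$E_1$:] There are $x$ with $r<|x|\le3D$ and $i\le e^{\delta_k|x|/2}$ such that $|a(x,i)|\ge|x|$. For these $x$ we have $\delta(|x|)\ge\delta_k$, so
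\[
\PP(E_1)\le2C_0\sum_{n>r}e^{-\delta_kn/2}\le4C_0k^2e^{-r/(2k^2)} .
\]
\item[$E_2$:] There are $x\in\Z$, $n\ge\max\{|x|,r\}$ and $b\in\{-1,1\}$ such that fewer than $\kappa n/2$ of the first $n$ arrows at $x$ equal $b$. Chernoff's bound gives $\PP(E_2)\le\sum_{n\ge r}2(2n+1)e^{-\kappa n/8}$.
\item[$E_3$:] $N(0)\ge6D$.
\item[$E_4$:] There is $n\ge1$ with $\#(H_k\cap[-2n,2n])\ge c\delta_kn$. In this case $H_k$ occupies a fraction at least $c\delta_k/6$ of $[0,2n]$ or of $[-2n,0]$. The maximal ergodic inequality gives $\PP(E_4)\le12h_k/(c\delta_k)$.
\end{itemize}

Suppose that $0$ is shadowed and that none of $E_1,E_2,E_3$ occurs. It suffices to show that $E_4$ occurs. By \eqref{eq:neighbor} and the failure of $E_2$, we have $N(x\pm1)\ge N(x)/\beta$ whenever $N(x)\ge\max\{|x|,r\}$. Iterating this, for $m\ge r$ and $x,y\in[-m,m]$,
\begin{equation}\label{eq:harnack}
N(x)\ge m\beta^{|x-y|}\quad\Longrightarrow\quad N(y)\ge m .
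\end{equation}
Taking $m=6D$ and using the failure of $E_3$, we get $N<6D\beta^{6D}\le T_{k+4}$ on $[-6D,6D]$.

Since $0$ is shadowed, there is a site $x$ with $n=|x|\in(r,3D]$ whose final arrow has length at least $n$. As $E_1$ fails, $N(x)+1>e^{\delta_kn/2}$. For large $k$ we have $e^{\delta_kn/4}\ge2n+1$ for all $n>r$, because $\delta_k\ge k^{-2}$ and $r=T_k$. Therefore
\[
N(x)\ge2n\,e^{\delta_kn/4}=2n\,\beta^{c\delta_kn}.
\]
Every $y$ with $|y-x|\le c\delta_kn$ lies in $[-2n,2n]\subset[-6D,6D]$, and \eqref{eq:harnack} with $m=2n$ gives $N(y)\ge2n>T_k$. So all these sites belong to $H_k$. There are at least $c\delta_kn$ of them, and $E_4$ occurs.
\end{proof}

\section{Counterexamples}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (a), let the even sites always jump by $2$ and the odd sites always by $-2$, and shift this environment by $0$ or $1$ with equal probabilities.

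Parts (b) and (c) use one construction, in which wells hold the walk until it makes a long jump into the next well. In case (c) put $f(n)=e^{-n\delta(n)}$.

\medskip\noindent\emph{Parameters.}
Let $n_k=T_k^2$, so that $n_k$ divides $n_{k+1}$. For $k\ge4$ let $\epsilon_k=\min\{\frac13,f(2),\dots,f(n_k)\}$. We choose a positive multiple $d_k$ of $n_{k-1}$ and a number $\rho_k\in(0,\frac12]$ such that
\begin{equation}\label{eq:param}
\sum_k\frac{d_k}{n_k}<\infty
\qquad\text{and}\qquad
\frac{n_{k+1}\,\rho_k^{\,d_k-1}}{\epsilon_k}\le2^{-k}.
\end{equation}
In case (b) take $d_k=n_{k-1}$ and $\rho_k$ small enough. In case (c) take $\rho_k=\frac12$, and let $d_k$ be the least multiple of $n_{k-1}$ that is at least $k+1+\log_2(n_{k+1}/\epsilon_k)$. Here $\log_2n_{k+1}=2T_k$, and monotonicity of $\delta$ gives
\[
\log(1/\epsilon_k)\le\log3+T_k\delta(1)+n_k\delta(T_k).
\]
So $d_k/n_k=O(T_k^{-1}+\delta(T_k))$, which is summable because \eqref{eq:tower} fails.

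Fix $k_0\ge4$ such that $4d_k\le n_k$ for all $k\ge k_0$. Only levels $k\ge k_0$ will be used. For these levels $k\le d_k\le n_k\le d_{k+1}$.

\medskip\noindent\emph{The environment.}
Choose compatible residues $s_k$ modulo $n_k$ uniformly at random, that is, a Haar distributed point of the odometer $\varprojlim\Z/n_k\Z$. Translation by $1$ is ergodic for this measure. A \emph{$k$-cell} is an interval $[b,b+n_k)$ with $b\equiv s_k$ modulo $n_k$, and its initial segment $[b,b+4d_k)$ is a \emph{$k$-block}. For $l>k$ every $l$-block is a union of $k$-cells, so any two blocks are nested or disjoint. By \eqref{eq:param} and the Borel--Cantelli lemma, a.s.\ every site lies in finitely many blocks. Hence every block lies in a maximal one.

A maximal $k$-block $[b,b+4d_k)$ contains a \emph{plus well} $(b,b+2d_k)$ with center $b+d_k$, and a \emph{minus well} $(b+2d_k,b+4d_k)$ with center $b+3d_k$. The transition probabilities are as follows.
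\begin{itemize}
\item From the center of the plus well the walk jumps by $n_k$ with probability $\epsilon_k$, and otherwise makes a symmetric unit step. The center of the minus well behaves in the same way with $-n_k$.
\item From any other site of these wells it makes a unit step, directed towards the center with probability $1/(1+\rho_k)$.
\item From sites outside all wells it makes a symmetric unit step.
\end{itemize}
This environment is a factor of the odometer, so it is stationary and ergodic. It is elliptic, and in case (c) it is uniformly elliptic with $\kappa=\frac13$. The choice of $\epsilon_k$ gives $f_\mu(n)\le f(n)$ for $n\ge2$.

\medskip\noindent\emph{Escape in both directions.}
Say that the walk \emph{fails} if it leaves a well by a unit step. In a well of level $k$, at distance $j\le d_k$ from the nearer endpoint, the probability of failing before reaching the center is at most $\rho_k^j$, by gambler's ruin. From the center, the probability of failing before the long jump is therefore at most $\rho_k^{d_k-1}/\epsilon_k$.

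The long jump from the plus well of a maximal $k$-block starting at $b$ lands at $b+n_k+d_k$. If the $k$-block starting at $b+n_k$ is maximal, this is the center of its plus well. Otherwise that block lies in a maximal $l$-block with $l>k$. The $l$-block does not contain the $k$-cell starting at $b$, so it starts exactly at $b+n_k$. The walk then lands in its plus well at distance $d_k$ from the left endpoint, and fails before reaching the center with probability at most $2^{-d_k}$.

Likewise, the long jump from the minus well lands at $b-n_k+3d_k$. This is either the center of a minus well of level $k$, or a site in a minus well of level $l>k$ at distance $n_k-3d_k\in[d_k,d_l]$ from its right endpoint $b$. The same bound applies.

Start the walk at the center of a well. Until it fails, it moves through wells of the same sign and of nondecreasing levels. It uses at most $n_{k+1}$ wells of level $k$, because one of any $n_{k+1}/n_k$ consecutive $k$-cells lies in a $(k+1)$-block. By \eqref{eq:param}, the probability that it ever fails is at most
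\[
\sum_{k\ge k_0}\big(2^{-k}+2^{-d_k}\big)\le\frac14 .
\]
If it never fails, it a.s.\ tends to $+\infty$ from a plus well and to $-\infty$ from a minus well. Wells of both signs exist a.s., so by stationarity the origin is the center of a well of either given sign with positive probability. Hence $\PP(A^+)>0$ and $\PP(A^-)>0$.
\end{proof}

\section{Proof of the law of large numbers}\label{sec:LLN}

Assume that $\sum_nf_\mu(n)<\infty$, and let $\xi$ be a nonnegative integer random variable with tail function $f_\mu$. It has finite mean. The lengths $|X_{t+1}-X_t|$ can be coupled to lie below i.i.d.\ copies of $\xi$. So a.s., for every integer $M\ge0$,
\[
\limsup_{t\to\infty}\frac1t\sum_{s<t}|X_{s+1}-X_s|\,\one_{\{|X_{s+1}-X_s|>M\}}\le\E[\xi;\,\xi>M].
\]
With $C_1=1+\E\xi$, it follows that almost surely
\begin{itemize}
\item[(U1)] the first $t$ steps have total length at most $C_1t$ for all large $t$;
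\item[(U2)] any $o(t)$ of the first $t$ steps have total length $o(t)$.
\end{itemize}

Write $O(0)=(\gamma_0,\gamma_1,\dots)$, and let $J(t)$ be the number of last visit times $\sigma_j$ that are smaller than $t$. By Lemma \ref{lem:orbit}, $\eta_t$ begins with $\gamma_0,\dots,\gamma_{J(t)}$. We first show that the rest of $\eta_t$ is negligible.

\begin{lem}\label{lem:track}
Almost surely $X_t-\gamma_{J(t)}=o(t)$.
\end{lem}

\begin{proof}
Let $y_0=\gamma_{J(t)},y_1,\dots,y_h=X_t$ be the final part of $\eta_t$. Its edges are distinct steps of the walk, so by (U2) it suffices to prove that $h=o(t)$. Suppose that $h\ge1$. Then $y_0$ is visited again after time $t$, so \eqref{eq:ell} and $\ell_\infty\le N+1$ give $u_t(y_0)<N(y_0)$. By \eqref{eq:prop}, $u_t(y_i)<N(y_i)$ for all $i$.

For $K\in\N$ let $R_K(y)<\infty$ be the least size of the support of a legal $w$ with $w(y)\ge\min\{K,N(y)\}$. If $u_t(y_i)<K$, such a function for $y_i$ satisfies $w(y_i)>u_t(y_i)$. By Lemma \ref{lem:pop}(ii) its support contains $y_i,\dots,y_h$, so $h-i<R_K(y_i)$. At most $t/K$ sites have $u_t\ge K$. Hence by (U1), for every $R\in\N$ and all large $t$,
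\[
h\le t/K+R+\#\{y:|y|\le C_1t,\ R_K(y)>R\}.
\]
The ergodic theorem gives $\limsup_th/t\le1/K+2C_1\PP(R_K(0)>R)$. Let $R\to\infty$ and then $K\to\infty$.
\end{proof}

Call a line $\Gamma=(z_j)_{j\in\Z}$ \emph{ballistic} with slope $m\in\mathbb R\setminus\{0\}$ if $z_j/j\to m$ as $j\to\pm\infty$. For $K\in\N\cup\{\infty\}$ put
\[
L^\Gamma_K(z)=\one_\Gamma(z)+\sup\{p_y(z):y\in\Gamma,\ |y-z|\le K\},
\]
with $\sup\emptyset=0$. In view of \eqref{eq:LT}, $L^\Gamma_\infty$ plays the role of the local time of a walk started infinitely far back on $\Gamma$.

\begin{lem}\label{lem:ballistic}
Almost surely the following hold.
\begin{enumerate}
\item[(i)] Every line $(z_j)$ with $\liminf_{j\to\infty}\frac1j\sum_{i=0}^{j-1}|z_{i+1}-z_i|<\infty$ is ballistic.
\item[(ii)] For every ballistic line $\Gamma$ and every $K\le\infty$, the averages of $L^\Gamma_K$ over $[0,n)$ and over $(-n,0]$ converge to a common limit $\lambda_K(\Gamma)\in(0,\infty]$. Moreover $\lambda_K(\Gamma)\uparrow\lambda_\infty(\Gamma)$.
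\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:lines}, the map $a\mapsto\theta^{\Phi(0)}a$ is a.s.\ invertible on $\{0\in S\}$. It preserves the restriction of $\PP$ to this event, since
\[
\PP(0\in S,\ \theta^{\Phi(0)}a\in E)=\sum_x\PP(-x\in S,\ \Phi(-x)=0,\ a\in E)=\PP(0\in S,\ a\in E).
\]
The Birkhoff averages of $|\Phi(0)|$ under this map converge in $[0,\infty]$ to its conditional expectation given the invariant sets. On the invariant set where the limit is at most a given constant, $\Phi(0)$ is integrable, so its forward and backward averages converge to a common finite limit $m$. By stationarity this applies at every site of $S$. We have $m\ne0$ because the $z_j$ are distinct integers. This proves (i).

A line of slope $m$ has density $1/|m|$, and lines are disjoint. So for $M\in\N$ at most $M$ ballistic lines have $|m|\le M$. On the invariant event that there is such a line, choose one of them, $\Gamma$, uniformly at random. The pair $(a,\Gamma)$ is stationary, and hence so is the nonnegative sequence $L^\Gamma_K$. Its averages in both directions converge to the conditional expectation of $L^\Gamma_K(0)$ given the invariant sets. These limits are at least $1/|m|$, and they increase to the limit for $K=\infty$ by monotone convergence. Each of the lines is chosen with probability at least $1/M$, so the conclusion holds a.s.\ for all of them. As $M$ is arbitrary, (ii) follows.
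\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLN}]
We show that almost surely
\begin{equation}\label{eq:velocity}
\lim_{t\to\infty}\frac{X_t}t=
\begin{cases}
\operatorname{sign}(m)/\lambda_\infty(\Gamma)&\text{if $O(0)$ meets a ballistic line $\Gamma$ of slope $m$,}\\
0&\text{if $O(0)$ meets no ballistic line.}
\end{cases}
\end{equation}

By (U1), $\sum_{i<J(t)}|\gamma_{i+1}-\gamma_i|\le C_1t$ for large $t$. So if $\limsup J(t)/t>0$, then $O(0)$ is dense and meets a line by Lemma \ref{lem:lines}, and this line is ballistic by Lemma \ref{lem:ballistic}(i). In the second case of \eqref{eq:velocity} we therefore have $J(t)=o(t)$. Then $\gamma_{J(t)}=o(t)$ by (U2), and $X_t=o(t)$ by Lemma \ref{lem:track}.

In the first case we may assume by symmetry that $m>0$. Write $\lambda_K=\lambda_K(\Gamma)$. Now $J(t)\to\infty$, $J(t)\le t$ and $\gamma_j/j\to m$, so Lemma \ref{lem:track} gives
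\begin{equation}\label{eq:XJ}
X_t=mJ(t)+o(t).
\end{equation}
It remains to show that $mJ(t)/t\to1/\lambda_\infty$.

Fix $K<\infty$ and $\epsilon\in(0,1)$. The set $\Gamma\setminus O(0)$ is bounded above. So there is $b$ such that, for all large $t$, every site of $\Gamma$ within distance $K$ of the interval $[b,(1-\epsilon)mJ(t)]$ is one of $\gamma_0,\dots,\gamma_{J(t)-1}$. By \eqref{eq:finiteLT}, $\ell_t\ge L^\Gamma_K$ on this interval. Since $\sum_z\ell_t(z)=t$, we get $\liminf t/(mJ(t))\ge(1-\epsilon)\lambda_K$. Letting $\epsilon\to0$ and $K\to\infty$ yields
\[
\limsup_{t\to\infty}mJ(t)/t\le1/\lambda_\infty .
\]
This suffices if $\lambda_\infty=\infty$.

Suppose that $\lambda_\infty<\infty$. Only finitely many sites of $O(0)$ lie off $\Gamma$, so by \eqref{eq:LT} the function $\ell_\infty$ is at most $L^\Gamma_\infty$ plus a function with finite sum. By \eqref{eq:XJ}, for large $t$ the walk stays in $[-\epsilon t,mJ(t)+\epsilon t]$ up to time $t$. Summing $\ell_\infty$ over this interval gives
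\[
t\le\lambda_\infty\big(mJ(t)+2\epsilon t\big)+o(t).
\]
Letting $\epsilon\to0$, we obtain $\liminf mJ(t)/t\ge1/\lambda_\infty$. This proves \eqref{eq:velocity}.

The existence of a ballistic line is an invariant event. If it has probability zero, then $v=0$. Suppose that it has probability one. If $\mu$ is elliptic, every orbit meets the line by Proposition \ref{prop:dense}. If $\mu$ is nearest neighbor, the line is all of $\Z$. In both cases there is a single line and all orbits meet it. So the right side of \eqref{eq:velocity} is a.s.\ shift invariant, and hence constant.

Finally let $\mu$ be nearest neighbor. By Lemma \ref{lem:orbit}, the walk visits $0$ exactly $1+N(0)$ times. If $A^+$ or $A^-$ has probability one, then $\Z$ is a line $\Gamma$ of slope $\pm1$. As $p_y\le N$ and $p_z(z)=N(z)$, we have $L^\Gamma_\infty=1+N$, and so $\lambda_\infty(\Gamma)=\E[1+N(0)]$. In the other two cases of Corollary \ref{cor:four} some site is visited infinitely often. Then $v=0$, and $\PP(N(0)=\infty)>0$ by stationarity. The formula for $|v|$ thus holds in every case.
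\end{proof}

\end{document}
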